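\documentclass[12pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{float}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{hyperref}

\DeclareMathOperator{\SW}{SW}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\vp}{\mathbf{p}}
\newcommand{\real}{\mathbb{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{A Greedy Approach to Optimal Dynamic Pricing in Multi-Demand Combinatorial Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller who posts prices leaves every purchase to the buyers, who come in an unknown order and break ties as they please. If the prices may be revised between purchases, the seller can sometimes still guarantee the maximum social welfare. For multi-demand buyers, Pashkovich and Xie proved this in three cases, by three separate arguments: four buyers, at most two optimal allocations, and demands of at most three.

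We give one short proof of all three results. It needs none of the three restrictions, and so it shows that every multi-demand market has an optimal dynamic pricing. We take prices from a dual linear program and break their ties by ordering the items greedily. A counting argument shows that the greedy procedure never gets stuck.
\end{abstract}

\section{Introduction}

In a \emph{multi-demand market}, a seller offers indivisible items to buyers, also called \emph{players}. Player $i$ has a known value for each item and has use for at most $k_i$ items. The players come one by one, and each takes a bundle that maximizes value minus price. The seller may change the prices between arrivals, but knows neither who comes next nor how ties will be broken. The seller wants the final allocation to maximize the \emph{social welfare}, the total value received by the players.

Table~\ref{example} shows the difficulty. The maximum welfare is $4$, and each of the four items goes to player $1$ in some optimal allocation. Still, if player $1$ comes first and takes $\{\alpha,\beta\}$, then player $2$ gets nothing of value. The prices $0.1$, $0.3$, $0.2$, $0.4$ for $\alpha$, $\beta$, $\gamma$, $\delta$ prevent this. The first arrival takes $\{\alpha,\gamma\}$, $\{\alpha\}$ or $\{\gamma\}$, and each of these purchases is part of an optimal allocation. The task is to find one ordering of the items that works for all players at once.

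\begin{table}[h!]
\centering
\begin{tabular}{|c|c|cccc|}
\hline
player & demand & $\alpha$ & $\beta$ & $\gamma$ & $\delta$\\
\hline
1 & 2 & 1 & 1 & 1 & 1\\
2 & 1 & 1 & 1 & 0 & 0\\
3 & 1 & 0 & 0 & 1 & 1\\
\hline
\end{tabular}
\caption{Demands and item values in a market with three players.}\label{example}
\end{table}

Cohen-Addad et al.~\cite{CEFF} and Hsu et al.~\cite{Hsu} observed that Walrasian prices can fail when nobody coordinates the ties. The former introduced dynamic pricing and showed that it achieves the optimum when all demands are one. Berger, Eden and Feldman~\cite{BEF} handled three multi-demand players and asked about any number of players. B\'erczi, B\'erczi-Kov\'acs and Sz\"ogi~\cite{BBS} handled demands of two. Pashkovich and Xie~\cite{PX} then settled markets with four players, markets with at most two optimal allocations, and markets with demands of at most three. To our knowledge, the general case has remained open.

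We prove that every multi-demand market has an optimal dynamic pricing, computable in polynomial time. Section~\ref{sec:market} gives the definitions, and Section~\ref{sec:rough} obtains rough prices by duality. Section~\ref{sec:graph} contains the one combinatorial argument of the paper. Section~\ref{sec:fine} uses it to price every market that satisfies the standing assumptions of~\cite{PX}, which completes the proof of the three results of that paper. Section~\ref{sec:general} removes these assumptions as well.

\subsection{Comparison to Previous Techniques}

The plan of setting rough prices and then perturbing them comes from~\cite{BBS} and~\cite{PX}, and the terms \emph{rough} and \emph{fine} come from~\cite{PX}. The use of a dual solution and the reduction to an ordering problem are due to~\cite{BBS}, where the required orderings are called \emph{adequate}. Both papers need special rough prices, under which a player's best items are exactly those that the player receives in some optimal allocation. We do not need this property, because our ordering exists in every bipartite graph that admits an allocation. Nor do we need the characterization of optimal allocations from~\cite{BEF}.

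The main difference is in the second step. In~\cite{PX} the ordering is built by induction on submarkets, using four types of removable sets and two types of submarket pairs. We append one item at a time and never decompose the market. The tools are classical: alternating paths, as in~\cite{DM}, and the uncrossing of sets that are tight in Hall's condition, which is also used in~\cite{BBS,PX}. What is new is Theorem~\ref{thm:next}. Its proof takes a separate allocation for each player and intersects the resulting reachable sets in order of size.

In Section~\ref{sec:general}, unneeded items are priced out of the market as in~\cite{BEF,BBS}, and excess demand is met by the standard device of dummy items. The only outside results used in the existence proof are linear programming duality and the integrality of the bipartite $b$-matching polytope.

\section{Combinatorial Market}\label{sec:market}

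Let $\X$ be a set of $m\ge1$ items and let $I$ be a finite nonempty set of players. Player $i$ has an integer \emph{demand} $k_i\ge1$ and a value $v_i(x)\ge0$ for each item $x$. The value $v_i(S)$ of a bundle $S\subseteq\X$ is the largest total value of at most $k_i$ items of $S$. For $W\subseteq I$ we write $k(W):=\sum_{i\in W}k_i$.

\subsection{Utility and Optimal Allocation}

An \emph{allocation} $\cO=(\cO_i)_{i\in I}$ is a family of disjoint bundles. It is \emph{optimal} if it maximizes $\SW(\cO):=\sum_i v_i(\cO_i)$. Surplus items can be dropped, so some optimal allocation has $|\cO_i|\le k_i$ for all $i$.

Under prices $\vp\in\real_{>0}^{\X}$, the \emph{utility} of $S$ for player $i$ is $u_i(S,\vp):=v_i(S)-\sum_{x\in S}p_x$. A bundle of maximum utility is \emph{in demand}. Since prices are positive, the bundles in demand are the sets of at most $k_i$ items with the largest sum of the item utilities $u_i(x,\vp)=v_i(x)-p_x$.

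We call the market \emph{saturated} if $m=k(I)$ and no optimal allocation leaves an item unassigned. These are the standing assumptions of~\cite{PX}.

\subsection{Dynamic Pricing}

\begin{definition}
A vector $\vp\in\real_{>0}^{\X}$ is a dynamic pricing if, whenever a bundle $S$ is in demand for a player $i$, some optimal allocation $\cO$ has $\cO_i=S$.
\end{definition}

After such a purchase, the remaining players and items form a multi-demand market whose maximum welfare is smaller by exactly $v_i(S)$. Hence a seller who posts a dynamic pricing before each arrival achieves the maximum welfare.

\section{Rough Price}\label{sec:rough}

\begin{lemma}\label{lem:rough}
Every multi-demand market has an optimal allocation $\cO$ with $|\cO_i|\le k_i$ for all $i$, a vector $\vp^R\in\real_{>0}^{\X}$ and numbers $y_i\ge0$, $i\in I$, such that
\begin{enumerate}
\item $u_i(x,\vp^R)\le y_i$ for all $i$ and $x$, with equality if $x\in\cO_i$;
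\item $y_i=0$ whenever $|\cO_i|<k_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\epsilon>0$ so that every non-optimal allocation misses the maximum welfare by more than $m\epsilon$. Consider the linear program
\[
\max\Big\{\sum_{i,x}(v_i(x)-\epsilon)z_{ix}\;:\;\sum_i z_{ix}\le1\ \ (x\in\X),\quad \sum_x z_{ix}\le k_i\ \ (i\in I),\quad z\ge0\Big\}.
\]
Its matrix is the incidence matrix of a bipartite graph and so is totally unimodular. Hence there is an integral optimal solution~\cite{Sch}, which is an allocation $\cO$ with $|\cO_i|\le k_i$. The optimal value is at most $\SW(\cO)$ and at least the maximum welfare minus $m\epsilon$, so $\cO$ is optimal.

An optimal dual solution consists of numbers $q_x,y_i\ge0$ with $q_x+y_i\ge v_i(x)-\epsilon$. By complementary slackness, equality holds for $x\in\cO_i$, and $y_i=0$ if $|\cO_i|<k_i$. Put $p^R_x:=q_x+\epsilon$.
\end{proof}

We call $\vp^R$ the \emph{rough price}. For each item $x$ let
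\[
N(x):=\{i\in I\,:\,u_i(x,\vp^R)=y_i\},
\]
and say that $x$ is \emph{tight} for the players in $N(x)$. Let $\Delta$ be the least positive number among all $p^R_x$, all $y_i$ and all $y_i-u_i(x,\vp^R)$. If $\vp=\vp^R+\vp^F$ and $|p^F_x|<\Delta/2$ for all $x$, then $\vp$ is positive and
\begin{equation}\label{eq:utility}
\begin{aligned}
u_i(x,\vp)&=y_i-p^F_x>y_i-\Delta/2 &&\text{if $x$ is tight for $i$,}\\
u_i(x,\vp)&<y_i-\Delta/2 &&\text{otherwise.}
\end{aligned}
\end{equation}
So each player prefers tight items to all others, and ranks the tight items by the \emph{fine price} $\vp^F$. It remains to choose this ranking.

\section{Exchange Graphs}\label{sec:graph}

Values play no role in this section. We are given only items $\X$, players $I$, demands $k_i$ and arbitrary sets $N(x)\subseteq I$.

\begin{definition}
An allocation is admissible if it gives every item $x$ to a player in $N(x)$ and gives every player $i$ exactly $k_i$ items. A set $P\subseteq\X$ is extendable for $i$ if some admissible allocation gives all of $P$ to $i$.
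\end{definition}

Fix a nonempty set $U\subseteq I$. For each $i\in U$, fix a set $P_i$ that is extendable for $i$ and has $|P_i|<k_i$. These sets may overlap. We look for one item that can be added to $P_i$ for all the players $i\in U$ for whom it is tight.

\subsection{Construction of the Exchange Graphs}

For $V\subseteq I$, let $E(V):=\{x\in\X:N(x)\subseteq V\}$. In every admissible allocation these items are held by players of $V$, so $|E(V)|\le k(V)$. We say that a set $Q\subseteq\X$ \emph{fills} $V$ if
\[
|E(V)\cup Q|\ge k(V).
\]
If $Q$ fills $V$, then so does every superset of $Q$.

\begin{definition}
For $i\in U$, fix an admissible allocation $\cA^i$ that gives all of $P_i$ to $i$. The exchange graph of $i$ has vertex set $I$, and has an edge $a\to b$ whenever $a$ holds in $\cA^i$ an item $x\notin P_i$ with $b\in N(x)$. Let $W_i$ be the set of players reachable from $i$ in this graph, including $i$.
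\end{definition}

\begin{lemma}\label{lem:reach}
Let $i\in U$, $V\subseteq I$ and $Q\subseteq\X$.
\begin{enumerate}
\item[(a)] The items held by $W_i$ in $\cA^i$ are exactly those of $E(W_i)\cup P_i$. In particular, $P_i$ fills $W_i$.
\item[(b)] If $i\in V$ and $P_i$ fills $V$, then $W_i\subseteq V$.
\item[(c)] If $Q$ fills $V$, then $Q\cup(P_i\cap E(V))$ fills $V\cap W_i$.
\item[(d)] If $x\in E(W_i)\setminus P_i$ and $i\in N(x)$, then $P_i\cup\{x\}$ is extendable for $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Throughout, ``held'' refers to $\cA^i$.

(a) The items of $E(W_i)\cup P_i$ are held by $W_i$. No edge leaves $W_i$, so every item outside $P_i$ that is held by $W_i$ lies in $E(W_i)$.

(b) The players of $V$ hold all of $E(V)\cup P_i$. This is at least $k(V)$ items, so they hold nothing else. Hence no edge leaves $V$.

(c) Every item of $E(V)$ is held by $V$. At most $k(V\setminus W_i)$ of them are held by $V\setminus W_i$. By~(a), each of the others lies in $E(V\cap W_i)$ or in $P_i\cap E(V)$. Therefore
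\[
\big|E(V\cap W_i)\cup Q\cup(P_i\cap E(V))\big|\ \ge\ |E(V)\cup Q|-k(V\setminus W_i)\ \ge\ k(V\cap W_i).
\]

(d) The holder of $x$ lies in $W_i$. Take a simple path, possibly of length zero, from $i$ to this holder. Along each edge $a\to b$ of the path, move an item that defines the edge from $a$ to $b$. Then give $x$ to $i$. The new allocation is admissible, and no item of $P_i$ has moved.
\end{proof}

\begin{lemma}\label{lem:smaller}
Let $i,j\in U$. If $i\in W_j$ and $|W_j|\le|W_i|$, then $j\in W_i$.
\end{lemma}

\begin{proof}
Suppose that $j\notin W_i$. Every item of $P_j$ is tight for $j$, so $P_j\cap E(W_i)=\varnothing$. Since $P_i$ fills $W_i$, Lemma~\ref{lem:reach}(c) for player $j$ shows that $P_i$ fills $W_i\cap W_j$. This set contains $i$, so Lemma~\ref{lem:reach}(b) gives $W_i\subseteq W_j$. As $j\in W_j\setminus W_i$, we get $|W_i|<|W_j|$, a contradiction.
\end{proof}

\subsection{Finding the Next Item}

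By Lemma~\ref{lem:reach}(d), we want a new item $x$ such that $N(x)\subseteq W_i$ for all $i\in N(x)\cap U$. We find it inside an intersection of some of the sets $W_i$.

\begin{theorem}\label{thm:next}
There is an item $x$ such that $N(x)\cap U\ne\varnothing$ and, for every $i\in N(x)\cap U$, we have $x\notin P_i$ and $P_i\cup\{x\}$ is extendable for $i$.
\end{theorem}

\begin{proof}
For $J\subseteq U$ write $P_J:=\bigcup_{j\in J}P_j$. Start with $J:=\varnothing$ and $K:=I$, and scan the players $i\in U$ in nondecreasing order of $|W_i|$. If $i$ lies in the current set $K$, add $i$ to $J$ and replace $K$ by $K\cap W_i$. Otherwise skip $i$. Thus $K\subseteq W_j$ for all $j\in J$ at all times. We claim that also
\[
J\subseteq K\qquad\text{and}\qquad P_J\text{ fills }K.
\]
Both hold at the start, since $E(I)=\X$ has $k(I)$ items. Suppose that $i$ is about to be added. Every $j\in J$ satisfies $i\in K\subseteq W_j$ and $|W_j|\le|W_i|$, so $j\in W_i$ by Lemma~\ref{lem:smaller}. Hence $J\cup\{i\}\subseteq K\cap W_i$. By Lemma~\ref{lem:reach}(c), $P_J\cup P_i$ fills $K\cap W_i$. This proves the claim.

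At the end, $J$ contains the first player scanned. Also $K\cap U=J$, because a skipped player was already outside $K$. Since $J\ne\varnothing$ and $|P_j|<k_j$ for all $j\in J$,
\[
|E(K)\cup P_J|\ \ge\ k(K)\ =\ k(K\setminus J)+k(J)\ >\ |E(K\setminus J)|+|P_J|.
\]
So some item $x\in E(K)$ lies in neither $E(K\setminus J)$ nor $P_J$. Then $N(x)$ is contained in $K$ and meets $J$. Every $i\in N(x)\cap U$ lies in $K\cap U=J$, and therefore $x\in E(W_i)\setminus P_i$. Lemma~\ref{lem:reach}(d) finishes the proof.
\end{proof}

\section{Fine Price}\label{sec:fine}

Algorithm~\ref{alg} lists the items from the lowest fine price to the highest. The set $P_i$ records what player $i$ would take from the part of the list built so far.

\begin{algorithm}[H]
\caption{Greedy dynamic pricing of a saturated market.}\label{alg}
\begin{algorithmic}[1]
\State Compute $\vp^R$, the sets $N(x)$ and $\Delta$ as in Section~\ref{sec:rough}.
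\State Start with an empty list and with $P_i:=\varnothing$ for all $i\in I$.
\While{$U:=\{i\in I:|P_i|<k_i\}$ is nonempty}
\State Take an item $x$ as in Theorem~\ref{thm:next}.
\State Append $x$ to the list, and add $x$ to $P_i$ for all $i\in N(x)\cap U$.
\EndWhile
\State Append the unlisted items in any order.
\State For the $t$-th item $x$ of the list, set $p^F_x:=(t-m-\frac12)\Delta/(2m)$.
\State \Return $\vp:=\vp^R+\vp^F$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:saturated}
Algorithm~\ref{alg} returns a dynamic pricing for every saturated multi-demand market. In particular, it does so for those with four players, those with at most two optimal allocations, and those with all demands at most three.
\end{theorem}

\begin{proof}
The market is saturated, so the allocation $\cO$ of Lemma~\ref{lem:rough} assigns all $k(I)$ items and is admissible. Every admissible allocation has welfare $\sum_x p^R_x+\sum_i k_iy_i$. Hence all of them are optimal.

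The loop maintains two properties for each player $i$. First, $P_i$ is extendable for $i$. Second, $P_i$ consists of the first $k_i$ listed items that are tight for $i$, or of all such items if there are fewer. The chosen item $x$ is not yet listed: there is a player $i\in N(x)\cap U$, for whom $P_i$ contains all listed tight items but not $x$. Thus the loop ends after at most $m$ rounds, with $|P_i|=k_i$ for all $i$.

The fine prices increase strictly along the list and lie in $(-\Delta/2,0)$. By~\eqref{eq:utility}, the tight items of player $i$ have positive utility and are preferred to all other items, in the order of the list. So $P_i$ is the only bundle in demand for $i$. It is extendable and has $k_i$ items, so it is the bundle of $i$ in an admissible, and hence optimal, allocation.
\end{proof}

\section{General Multi-Demand Markets}\label{sec:general}

In a market that is not saturated, a player may have to buy fewer than $k_i$ items. We arrange this through the signs of the fine prices.

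\begin{theorem}\label{thm:general}
Every multi-demand market has a dynamic pricing. If the values are rational, one can be computed in polynomial time.
\end{theorem}

\begin{proof}
Take $\cO$, $\vp^R$ and $y$ from Lemma~\ref{lem:rough}. Give each item that $\cO$ leaves unassigned a price above all item values. No bundle in demand contains such an item, so we set these items aside. Call the others \emph{real}, and let $\X_0$ be the set of real items.

Let $Z:=\{i\in I:y_i=0\}$. Add $k(I)-|\X_0|$ \emph{dummy} items $d$, each with $N(d):=Z$, and use the notions of Section~\ref{sec:graph} for the real and dummy items together. By the second part of Lemma~\ref{lem:rough}, $\cO$ can be padded with dummies to an admissible allocation. Deleting the dummies from any admissible allocation leaves welfare $\sum_{x\in\X_0}p^R_x+\sum_i k_iy_i=\SW(\cO)$, because dummies go only to players with $y_i=0$.

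Call a set $P\subseteq\X_0$ \emph{complete} for $i$ if it is exactly the set of real items of $i$ in some admissible allocation. An extendable set of $k_i$ real items is complete. It suffices to find prices under which every bundle in demand is complete. We run the loop of Algorithm~\ref{alg} in two phases, and list only real items.

\textbf{Phase 1.} Repeat the following while some $j\in Z$ has a set $P_j$ that is not complete. Let $U:=\{i\in I:|P_i|<k_i\}$, so that $j\in U$. Let $P_j'$ be a maximal extendable set for $j$ that consists of $P_j$ and dummies. Then $|P_j'|<k_j$, since $P_j$ is not complete. Apply Theorem~\ref{thm:next} with $P_j'$ in place of $P_j$. The resulting item $x$ is real, because every dummy is tight for $j$ and $P_j'$ is maximal. Append $x$ to the list and add it to $P_i$ for all $i\in N(x)\cap U$. Subsets of extendable sets are extendable, so both properties in the proof of Theorem~\ref{thm:saturated} are maintained. As in that proof, $x$ was not yet listed, so the phase ends. Let $\tau$ be the length of the list at that point.

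\textbf{Phase 2.} Freeze the complete sets $P_j$ for $j\in Z$, and continue the loop with $U:=\{i\in I\setminus Z:|P_i|<k_i\}$. Every chosen item is tight for a player outside $Z$ and so is real. When $U$ is empty, append the unlisted real items.

Give the $t$-th item $x$ of the list the price $p^R_x+p^F_x$, where $p^F_x:=(t-\tau-\frac12)\Delta/(2m)$. Then $|p^F_x|<\Delta/2$, so~\eqref{eq:utility} holds for the real items. If $i\notin Z$, then $y_i\ge\Delta$ and all real tight items have positive utility. So $i$ demands only the first $k_i$ of them, which form the complete set $P_i$. If $j\in Z$, then the tight items among the first $\tau$ have positive utility and all other items have negative utility. So $j$ demands only the first $k_j$ of these items, or all of them if there are fewer. This is the complete set $P_j$.

For the running time, we may replace each $k_i$ by $\min\{k_i,m\}$ at the outset without changing any valuation. In Lemma~\ref{lem:rough} we may take $\epsilon=1/((m+1)D)$, where $D$ is a common denominator of the values, and solve the linear program and its dual in polynomial time. There are at most $m$ rounds. In each round, $P_j'$ and $x$ can be found by trying the items one by one, and each test of extendability or completeness is a bipartite perfect matching problem with $k_i$ copies of each player $i$.
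\end{proof}

\end{document}
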